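# The Picard rank of a Calabi–Yau threefold and the cohomological dimension of its birational group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let X be a strict Calabi–Yau threefold of Picard rank n. We prove unconditionally that the space of non-big movable rays has no reduced cohomology below degree n − C log n, where C is absolute. If X satisfies the movable cone conjecture and n is large, we deduce that its numerical birational group is a projective Anosov group of virtual cohomological dimension at least n − C log n. Infinitely many flops and divisorial contractions are both allowed. This extends the unconditional and the conditional parts of a theorem of Kai Xu.

## 1. Introduction

Throughout, X is a smooth projective complex threefold with K_X ≅ O_X and H¹(O_X) = H²(O_X) = 0, and n = ρ(X). A *model* is a smooth projective flop model of X, with its divisor space identified with N¹(X)_ℝ. We call X *fibered* if some model has a fibration onto a curve or surface.

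Let P be the pseudoeffective cone and M the closed movable cone. Put

$$M^+=M\cap\operatorname{int}P,\qquad Z_X=\mathbb P(M)\setminus\mathbb P(M^+),\qquad \Gamma_X=\operatorname{im}\big(\operatorname{Bir}(X)\to \mathrm{GL}_n(\mathbb Z)\big).$$

### Previous results

Engel, Filipazzi, Greer, Mauri and Svaldi proved that fibered Calabi–Yau threefolds are bounded [EFGMS, Cor. 1.2]. For nonfibered X the best rank bounds are due to Xu [Xu], who builds on Nikulin's diagram method. He proves unconditionally that n is bounded when Z_X = ∅, and hence when X has finitely many marked nef chambers. For infinitely many chambers he introduces the following conjecture.

**Integral Anosov Conjecture (IAC).** There is N ≥ 3 such that, for n > N, every torsion-free word-hyperbolic projective Anosov subgroup of SL_n(ℤ) has cohomological dimension at most n − 2.

Assuming IAC, his main theorem [Xu, Thm. 1.1] bounds n when Γ_X acts cocompactly on all of ℙ(int M). It gives a bound for all X if every nonfibered X of large rank with infinitely many chambers has such an action. That hypothesis excludes divisorial contractions. As Xu notes, his argument gives no bound for nonfibered threefolds with infinitely many chambers and a divisorial contraction.

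### New results

**Theorem A.** There is an absolute constant C such that, for every X with n ≥ 2, reduced Čech cohomology satisfies

$$\widetilde H^{j}(Z_X;\mathbb Z)=0\qquad\text{for }-1\le j<n-C\log n .$$

The case j = −1 says that Z_X is nonempty in large rank, which is Xu's unconditional bound [Xu, Thm. 1.4].

The Morrison–Kawamata movable cone conjecture predicts that every X has the following property.

**(CC)** There is a cone Π, generated by finitely many effective rational classes in M, with M⁺ ⊂ Γ_X Π.

**Theorem B.** There are absolute constants n₀ and C with the following property. If X satisfies (CC) and n > n₀, then Γ_X is word-hyperbolic and projective Anosov, and

$$n-C\log n\ \le\ \operatorname{vcd}\Gamma_X\ \le\ n-1 .$$

Consider the sets of prime divisors that can be contracted together by a birational morphism from a model. Let k(X) be the least size of an inclusion-maximal such set.

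**Theorem C.** Let X satisfy (CC).

1. With v = vcd Γ_X, we have ρ(X) ≤ v + C′ log(v + 2) for an absolute C′.
2. If IAC holds, then ρ(X) ≤ max{n₀, N + k(X)}.
3. If IAC holds with n − 2 replaced by n − (C + 1) log n, then ρ(X) ≤ max{n₀, N}. So this form of IAC and the cone conjecture bound the Picard rank of **all** strict Calabi–Yau threefolds.

Part 1 uses no conjecture on Anosov groups. It extends the finite-chamber bound from finite groups to, for example, free groups, surface groups, and groups with v ≤ (1 − δ)ρ(X) for a fixed δ > 0.

Part 2 contains Xu's conditional bound, up to the absolute constant. Indeed, if Γ_X is cocompact on ℙ(int M), then this set is closed in ℙ(int P) by properness of the action. Hence M⁺ = int M, (CC) holds, and k(X) = 0.

Part 3 replaces Xu's geometric hypothesis by the standard cone conjecture, at the price of a logarithmic strengthening of IAC. We prove neither IAC nor the cone conjecture, and our constants are not explicit.

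**Method.** We use a thick–thin decomposition, modelled on the Margulis lemma, and Morse theory. The divisorial walls close to a given point can be contracted together (§3). A bound on Lagrange multipliers (§4) shows that a convex exhaustion of the thick part has relevant critical points of index O(log n) only (§5). The group theory is in §6.

## 2. Volume and exceptional divisors

From now on n > n₀. We choose n₀ so large that X is not fibered [EFGMS] and no model has a nef and big integral divisor of cube at most 36 ([MST]; see also [Xu, §2.2]). Write V for the volume function. We use the following known facts.

**(F1)** [Kaw, Thms. 2.3, 2.6], [Kol]. Every effective class in M is nef on some model. The nef cones of the models give a locally finite, locally rational polyhedral decomposition of M⁺. A facet of a nef cone that meets the big cone is either a flop wall, or lies in ∂M and defines an elementary divisorial contraction. Since X is not fibered, log abundance [KMM] shows that every nonzero effective rational class in M is big.

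**(F2)** [Wil]; see also [Xu, Props. C.6, C.7]. Let η be the primitive integral equation of a flop wall. Crossing from η > 0 to η < 0 changes the cubic form by −a_η η³ and c₂ by b_η η, where a_η and b_η are positive integers.

**(F3)** [Xu, Lemma 5.2 and its proof]. Suppose a model has an elementary contraction of a prime E. The class w on the contracted ray with w(E) = −1 will be called a *normal of E*. It is nonnegative on M and on all other primes. If E maps to a curve, then 2w is integral. If E maps to a point, then 6w is integral and 1 ≤ E³ ≤ 9 on that model.

For x ∈ M⁺, compute on a model where x is nef, and put

$$B_x(u,v)=x\cdot u\cdot v,\qquad \alpha_x=x^2/V(x).$$

By (F2) these do not depend on the model.

**(F4)** [BFJ], [LX, Thms. 1.8, 1.11, Cor. 3.23]. The function V^{1/3} is concave on P, and V has differential 3x² at x ∈ M⁺. The map x ↦ x² is a homeomorphism of manifolds with boundary from M⁺ onto

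$$Q^+=\{\alpha\in P^\vee:\ \alpha>0\text{ on }M\setminus0\}.$$

**Lemma 2.1.** Let x ∈ M⁺.

(a) V is C² on M⁺. For fixed u, the function x ↦ B_x(u,u) is convex and piecewise linear. It is the maximum over models Y of (x·u·u)_Y.

(b) For v ∈ M and s > 0,
$$0\le x^2v\le \frac{V(x+sv)}{3s},\qquad 0\le B_x(v,v)\le\frac{V(x+sv)^2}{9s^2V(x)}.$$
If v ± u ∈ M, then |B_x(u,u)| ≤ B_x(v,v).

(c) V(z) ≤ V(x) α_x(z)³ for z ∈ P.

(d) V(x − z) ≥ V(x) − 3x²z for z ∈ M. In particular 3α_x(z)x − z ∈ P.

(e) Suppose V(x) = 1, ξ ∈ P^∨ and ξ(x) = 1. Then V(z) ≤ 8(1 + α_x(z))²(1 + ξ(z)) for all z ∈ M.

*Proof.* (a) Across a wall, B_x(u,u) changes by −a_η η(x)η(u)². This is nonnegative on the new side.

(b) General members of two movable systems meet properly, so B_y ≥ 0 on M × M for all y ∈ M⁺. This gives the last assertion. It also makes V convex along x + sv, which gives the first inequality. The second follows from the Hodge inequality B_x(u,u)V(x) ≤ (x²u)².

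(c) This is the concavity in (F4).

(d) This is Siu's inequality, with its usual proof. By continuity and homogeneity, take x integral and ample and |z| without fixed components. Choose m members of |z|, no two with a common component. Each imposes m²(x²z)/2 + O(m) conditions on H⁰(mx). A section vanishing on all of them gives a section of m(x − z).

(e) Put y = x + sz, f(s) = V(y) and δ = ξ(z). The class y − ξ(y)x is killed by ξ, so it has volume zero. By (d),
$$f\le 3\xi(y)\,y^2x=(1+s\delta)(3f-sf').$$
Hence f(s)/(s²(1 + sδ)) is nonincreasing. By (c), f ≤ 8 at s = 1/(1 + α_x(z)). Compare with s = 1 and use V(z) ≤ f(1). ∎

Call a prime divisor *exceptional* if it is not big. By (F1) such a prime E is not in M. Therefore

$$t_E(z)=\max\{t: z+tE\in M\}\qquad(z\in M)$$

is finite, concave and homogeneous. Also t_E ≤ w for every normal w of E.

For x ∈ M⁺, the point y = x + t_E(x)E lies on a boundary facet of a nef cone whose equation is negative on E. By (F1) and (F3), this facet contracts E. Thus

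$$t_E(x)=w(x)\ \text{ for some normal } w\text{ of }E,\qquad \big(x+t_E(x)E\big)^2\cdot E=0. \tag{2.1}$$

Likewise, each x ∈ M⁺ ∩ ∂M has x²E = 0 for some exceptional E. A pseudoeffective class lies in M if all normals are nonnegative on it. To see this, add a small ample class and consider where a segment from the ample cone would leave M.

Call a finite set of exceptional primes *compatible* if its sum is not big. For any finite set {E_i} of exceptional primes and any vector b ≥ 0, put

$$G_b=\sum b_iE_i,\qquad F_i(b)=\min_{w\text{ normal of }E_i}\ \sum_{j\ne i}w(E_j)\,b_j .$$

The coefficients lie in (1/6)ℤ_{≥0}. By Dickson's lemma, finitely many normals suffice in each minimum. We have G_b ∈ M exactly when F(b) ≥ b. These b form a rational polyhedral cone, so by (F1) every nonzero G_b ∈ M is big. For such b,

$$t_{E_i}(G_b)=F_i(b)-b_i. \tag{2.2}$$

**Lemma 2.2.** (a) A compatible set is linearly independent and is annihilated by some α ∈ Q⁺. The compatible sets are exactly those that can be contracted together on a model.

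(b) A minimal incompatible set has at most 26 elements and supports a nonzero effective movable divisor.

*Proof.* A non-big effective divisor has h⁰ = 1, since a nonzero moving part would be big by (F1).

(a) Independence follows from this remark and H¹(O_X) = 0. Fix an ample class A. No nonzero G_b lies in M, so {b ≥ 0 : A + G_b ∈ M} is compact. Maximize Σb_i on it and put y = A + G_b. Then every t_{E_i}(y) vanishes, and α = y² works by (2.1). A rational big class in the relative interior of the nef face of y contracts all the E_i. Conversely, a sum of contracted divisors is not big.

(b) We follow [Xu, Lemma 2.2], whose argument needs only that X is not fibered. Choose an integral G = G_b with h = h⁰(G) ≥ 2 and Σb_i minimal. Then all b_i > 0 and h⁰(G − E_i) = 1. So G is movable, hence big.

On a model where G is nef, write G = φ*H with φ birational and H ample Cartier. We have G³ ≥ 37, 12h = 2G³ + c₂·G, and c₂·G ≥ 0 by Miyaoka's theorem. Hence h ≥ 7.

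Each image φ(E_i) carries at least h − 1 sections of H, so it is a curve or a surface. By nonnegativity of Fujita's Δ-genus, its degree is at least h − 2 or h − 3 respectively. Since Σb_i G²E_i = G³ ≤ 6h, at most 10 images are surfaces. The degrees of the curve images have sum at most c₂·G ≤ 12h by [Xu, Lemma 2.1]. So at most 16 images are curves. ∎

## 3. Nearby walls are compatible

There is γ ∈ (0,1] with the following property. If a matrix of size at most 26 with entries in (1/6)ℤ_{≥0} has spectral radius λ > 1, then λ ≥ 1 + γ. Indeed, 6λ is an algebraic integer of degree at most 26 whose conjugates have modulus at most 6λ. Only finitely many such λ are at most 2. Fix

$$r_0=\gamma/100,\qquad r_1=r_0/6 .$$

For α ∈ Q⁺ and E exceptional, we measure the distance from α to the wall α(E) = 0 by the continuous function

$$r_E(\alpha)=\alpha(E)\sup_{z\in M\setminus0}\frac{t_E(z)}{\alpha(z)} .$$

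**Lemma 3.1.** For α ∈ Q⁺, the primes with r_E(α) < 2r₀ form a compatible set. In particular there are fewer than n of them. The open sets {r_E < r₀} form a locally finite family in Q⁺.

*Proof.* Suppose these primes include a minimal incompatible set {E_i}. The map F is concave, monotone and homogeneous. Hence b ↦ F(b)/ΣF_i(b) preserves the compact convex set

$$\{b\ge0:\ \textstyle\sum b_i=1,\ F(b)\ge b\},$$

which is nonempty by Lemma 2.2(b). Brouwer's theorem gives F(b) = λb with λ ≥ 1.

The class G_b is big, so all b_i > 0 by minimality. If λ = 1, then (2.1) and (2.2) give G_b²E_i = 0 for all i, so G_b has volume zero. Thus λ > 1. Now λ is the spectral radius of the matrix of minimizing rows, so λ ≥ 1 + γ. Taking z = G_b gives

$$\sum_i r_{E_i}(\alpha)\ \ge\ \sum_i\frac{\gamma\, b_i\,\alpha(E_i)}{\alpha(G_b)}=\gamma .$$

The left side is less than 52r₀ < γ, a contradiction.

Finally, 1 + r_E(α) = sup α(z + t_E(z)E)/α(z), and both arguments of α lie in M. If α′ is close to α, then α′/α is uniformly close to 1 on M∖0. So r_E(α′) < r₀ implies r_E(α) < 2r₀. This proves local finiteness. ∎

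## 4. The key estimate

**Proposition 4.1.** There is an absolute ε₀ > 0 with the following property. Suppose we are given:

- x ∈ int M with V(x) = 1, and α = x²;
- a class a ∈ M with α(a) = 1;
- a probability vector (p_E) on a set of exceptional primes with r_E(α) < r₀;
- for each such E, a class z_E ∈ M with α(z_E) = 1 and z′_E := z_E + r₁e_E ∈ M, where e_E = E/α(E).

Then there is no ε ∈ [0, ε₀] with

$$\sum_E p_E\,(e_E-z_E)=\varepsilon\,(x-a). \tag{4.1}$$

The idea is that (4.1) forces the volume to grow exactly quadratically in certain directions. In a limit the normals then form a Cartan matrix of indefinite type, and this contradicts r_E < r₀.

*Proof.* Suppose there is a sequence of counterexamples, indexed by ν, with ε → 0. The threefold may vary with ν. We mostly omit the index and pass to subsequences freely.

**Step 0: an upper bound for the volume.** By Lemmas 3.1 and 2.2, some ξ ∈ P^∨ with ξ(x) = 1 kills all the given primes. Lemma 2.1(d) gives ξ(a) ≤ 3. So (4.1) gives Σp_E ξ(z_E) ≤ 2ε.

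Discard the primes with ξ(z_E) > √ε. They have total weight at most 2√ε. Renormalize p and put

$$G=\sum p_Ee_E,\qquad \bar z=\sum p_Ez_E .$$

Since e_E = (z′_E − z_E)/r₁, the class G − z̄ is a difference of two elements of M whose α-degrees tend to 0. By Lemma 2.1(b),(c),

$$y^2\cdot(G-\bar z)\to0\quad\text{uniformly for }y\in M^+\text{ with }\alpha(y)\text{ bounded.} \tag{4.2}$$

Let c be a nonnegative combination of the classes z̄, z_E, e_E with x + c ∈ M and α(c) bounded. For large ν we have ξ(x + c) ≤ 2. So Lemma 2.1(e) gives

$$V(x+c)\le 24\,(2+\alpha(c))^2. \tag{4.3}$$

**Step 1: a matching lower bound.** Put f(s) = V(x + s z̄). We claim there is an absolute θ > 0 such that, for each fixed s ≥ 1 and all large ν,

$$f(s)\ge\theta s^2. \tag{4.4}$$

Let α′ = α_{x+s z̄}, so that α′(x) + sα′(z̄) = 1. By (4.2), the p-average of sα′(z_E + z′_E) is at most 3. Choose E with sα′(v) ≤ 3, where v = z_E + z′_E, and write e = e_E.

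By (2.1), the function σ ↦ (x + σe)²e falls from 1 to 0 on an interval of length α(E)t_E(x) < 1. Its derivative is 2B_{x+σe}(e,e). So some y = x + σe ∈ M⁺ has

$$B_y(e,e)\le-\tfrac12,\qquad \alpha(y)\le2 .$$

Lemma 2.1(d) gives α′(y) ≤ 6. Put y_j = y + js z̄ for j = 1, 2. Then V(y_j) ≥ f(s), and V(y_j + sv) ≤ 11³f(s) by Lemma 2.1(c). Lemma 2.1(b) now gives

$$r_1^2\,|B_{y_j}(e,e)|\le B_{y_j}(v,v)\le 11^6f(s)/(9s^2).$$

By convexity, B_y(e,e) ≥ 2B_{y₁}(e,e) − B_{y₂}(e,e). This proves (4.4).

**Step 2: reduction to boundedly many primes.** For s ∈ ℕ put

$$\beta_s(v,u)=\frac{(x+sv)^2\cdot u}{2s},$$

which is linear in u. Draw m primes independently with law p, and write e_i, z_i, z′_i for their classes. Define

$$\delta_i(u)=\frac{\beta_s(\bar z+z_i',u)-\beta_s(\bar z+z_i,u)}{r_1},$$

$$\Xi(s)=\frac1{m^2}\sum_{i,j}\delta_i(e_j)-\frac1m\sum_i\big(\delta_i(\bar z)-\beta_s(\bar z,e_i)\big).$$

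Fix s and take ν large. By (4.3) and Lemma 2.1(b), the numbers δ_i(e_j), δ_i(z̄) and β_s(z̄,e_i) are bounded in absolute value by an absolute constant C₁.

For i ≠ j, averaging δ_i(e_j) over the j-th draw gives δ_i(G). This is δ_i(z̄) + o(1) by (4.2). Hence

$$\mathbb E\,\Xi(s)\ \ge\ \beta_s(\bar z,\bar z)-2C_1/m-o(1).$$

Since f is convex, β_s(z̄,z̄) = f′(s)/(6s) ≥ (f(s) − 1)/(6s²). By (4.4) this is at least θ/12 once s² ≥ 2/θ. Fix m ≥ 48C₁/θ. Then liminf_ν 𝔼 Ξ(s) ≥ θ/24 for every large s.

Truncate each Ξ(s) to [−3C₁, 3C₁]. Along a subsequence, the laws of (Ξ(s))_{s∈ℕ} converge weakly on the compact metrizable space [−3C₁, 3C₁]^ℕ. By Fatou's lemma, some point Ξ_∞ in the support of the limit law has limsup_s Ξ_∞(s) > 0. So we can choose one sample for each ν such that

$$\Xi(s)\to\Xi_\infty(s)\ \text{ for every }s,\qquad \limsup_{s\to\infty}\Xi_\infty(s)>0 .$$

We may assume the sample consists of distinct primes E₁, …, E_k with multiplicities independent of ν.

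**Step 3: a limiting quadratic form.** Let W be the vector space with formal basis z̄, z_i, e_i (1 ≤ i ≤ k). We use the same letters for elements of W and their images in N¹(X)_ℝ. On W, the form α is the sum of the coordinates. Write c̄ for the z̄-coordinate of c ∈ W. Let ē ∈ W be the sample mean of the e_i.

Consider the closed convex sets

$$D_\nu=\{c\in W_{\ge0}:\ x+c\in M\}.$$

They contain the full-dimensional cone generated by z̄, z_i, z′_i. Assume they converge locally to a closed convex set D, and let K be the recession cone of D.

For c ∈ D_ν we have V(x + c) ≥ f(c̄). Apply Lemma 2.1(b) with v = z̄ + Σ(z_i + z′_i) and s = 1 + α(c). With (4.3) and (4.4), it gives

$$\|B_{x+c}|_W\|\le C_2\Big(\frac{1+\alpha(c)}{1+\bar c}\Big)^2 \tag{4.5}$$

for c ∈ D_ν in any fixed bounded set and ν large. Here C₂ is absolute.

So we may assume that, for each u ∈ W, the convex functions c ↦ B_{x+c}(u,u) converge locally uniformly on int D to a convex function ψ_u.

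By (4.5), ψ_u is bounded on every ray in int D with direction in int K. Hence it is nonincreasing on each such ray. Given c ∈ int K and c′ ∈ int D, we have sc − c′ ∈ int K for large s. It follows that

$$\lim_{s\to\infty}\psi_u(sc)=\inf\psi_u=:q(u,u),$$

independently of c. As a limit of quadratic forms, q is a quadratic form on W.

Choose s → ∞ along which Ξ_∞(s) has a positive limit, and for each such s take ν sufficiently large. We obtain a single sequence with these properties:

- D_ν/s → K;
- B_{x+sc} → q locally uniformly for c ∈ int K;
- (4.5) holds at the points sc, for c ∈ D_ν/s bounded;
- Ξ(s) has a positive limit.

For c ∈ int K, dominated convergence gives

$$\beta_s(c,u)=\frac{\alpha(u)}{2s}+\int_0^1B_{x+\sigma sc}(c,u)\,d\sigma\ \longrightarrow\ q(c,u). \tag{4.6}$$

By (4.5), the functions β_s(·,u) are uniformly Lipschitz on bounded parts of D_ν/s where c̄ is bounded below by a positive number. So β_s(c_ν,u) → q(c,u) whenever c_ν ∈ D_ν/s tends to a point c with c̄ > 0.

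In particular δ_i(u) → q(e_i,u) and β_s(z̄,e_i) → q(z̄,e_i). Thus Ξ(s) → q(ē,ē), and

$$q(\bar e,\bar e)>0. \tag{4.7}$$

**Step 4: a Cartan matrix.** On D_ν/s consider the concave functions

$$\tau_i(c)=\alpha(E_i)\,t_{E_i}(x+sc)/s,\qquad 0\le\tau_i\le r_0\,(\alpha+1/s).$$

Assume τ_i → L_i locally uniformly on int K. By (2.1), β_s(c + τ_i(c)e_i, e_i) = 0. Passing to the limit gives

$$q\big(c+L_i(c)e_i,\ e_i\big)=0 .$$

Also q(·,e_i) ≥ 0 on K by (4.6).

Discard the indices with q(e_i,·) = 0. This does not affect (4.7). For the remaining indices, q(·,e_i) > 0 on int K. Hence q(e_i,e_i) < 0, and

$$L_i=-\,q(e_i,\cdot)/q(e_i,e_i)$$

is linear and positive on int K. By continuity,

$$0\le L_i(c)\le r_0\,\alpha(c),\qquad c+L_i(c)e_i\in K\qquad(c\in K). \tag{4.8}$$

Put q_{ij} = L_i(e_j) for i ≠ j, and q_{ii} = 0.

Fix c ∈ int K and put y = x + sc. Choose a normal w_i of E_i with w_i(y) = t_{E_i}(y). Then α(E_i)w_i is a supergradient of τ_i at c, so it converges to L_i on W. Thus, for i ≠ j,

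$$w_i(E_j)\,\alpha(E_i)/\alpha(E_j)\ \to\ q_{ij}\ \ge0 .$$

Join i and j by an edge if q_{ij} > 0. This relation is symmetric. On an edge, w_i(E_j)w_j(E_i) → q_{ij}q_{ji} > 0. Both factors lie in (1/6)ℤ_{>0}, so both are bounded. We may assume w_i(E_j) equals a constant w_{ij}. Then α(E_i)/α(E_j) has a finite positive limit.

Put w_{ij} = 0 off the edges. The matrix (w_{ij}) is conjugate to (q_{ij}) by a positive diagonal matrix. The latter is diagonally conjugate to the symmetric matrix with zero diagonal and off-diagonal entries

$$q(e_i,e_j)\big/\sqrt{q(e_i,e_i)\,q(e_j,e_j)} .$$

By (4.7), their common spectral radius exceeds 1.

*Claim: 2w_{ij} ∈ ℤ.*

By (F3) we may assume that ij is an edge and that w_i contracts E = E_i to a point on a model Y′. Let Y be a model on which y is nef, and put y′ = y + sτ_i(c)e_i.

On Y′ the class y′ is nef and numerically trivial on E. By Lemma 2.1(a) and (F3),

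$$B_y(e_i,e_i)\ \ge\ (y\cdot e_i\cdot e_i)_{Y'}\ \ge\ -9s\,\tau_i(c)/\alpha(E)^3 .$$

The left side has a negative limit. So α(E)³ = O(s), and hence α(E_j)³ = O(s).

The linear piece given by Y is a subgradient at c of the convex function c′ ↦ B_{x+sc′}(u,u). This function converges to a constant. So s·(u·u·u′)_Y → 0 for all u, u′ ∈ W. Therefore the integers E³, E²E_j and EE_j² on Y tend to zero, and eventually vanish.

Let u = E_j + w_{ij}E. Then E·u² = 0 on Y. Since w_i(u) = 0, also E·u² = 0 on Y′.

Join the ample cones of Y and Y′ by a general segment close to [y, y′]. Its direction is close to that of E, so every wall it crosses has η(E) ≤ 0. Summing (F2) over these walls gives

$$\sum a_\eta|\eta(E)|^3=(E^3)_{Y'}\in[1,9],\qquad \sum a_\eta|\eta(E)|\,\eta(u)^2=0 .$$

So some wall has |η(E)| ∈ {1,2} and η(u) = 0. Then w_{ij} = η(E_j)/|η(E)| ∈ ½ℤ. This proves the claim.

Hence 2I − 2(w_{ij}) is a symmetrizable generalized Cartan matrix. Choose a minimal index set J on which (w_{ij}) has spectral radius λ > 1. The submatrix on J is indecomposable of indefinite type, and all its proper connected subdiagrams are finite or affine. Such a matrix is called hyperbolic, and it has size at most 10 ([Kac, Ch. 4], [CCC]). Thus |J| ≤ 10 and λ ≥ 1 + γ.

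**Step 5: the contradiction.** By (4.8) and convexity, the linear map

$$S(c)=c+\frac1{|J|}\sum_{i\in J}L_i(c)\,e_i$$

preserves K. It multiplies the vector (L_i(c))_{i∈J} by the matrix (1 − 1/|J|)I + (q_{ij})/|J|. This matrix is primitive, with Perron eigenvalue greater than 1.

Let μ > 0 be the Perron vector of (q_{ij})_{i,j∈J}. For c ∈ int K, the rays of the iterates of c under S converge to the ray of h = Σμ_j e_j. So h ∈ K, and (4.8) gives

$$(\lambda-1)\mu_i=L_i(h)\le r_0\sum_j\mu_j\qquad(i\in J).$$

Summing over J gives γ ≤ 10r₀, a contradiction. ∎

## 5. Morse theory and Theorem A

Fix an ample class A and put Σ = {α ∈ Q⁺ : α(A) = 1}. This is a convex (n − 1)-manifold with boundary, homeomorphic to ℙ(M⁺). Its boundary is the union of the sets {α(E) = 0} with E exceptional.

**Theorem 5.1.** There is an absolute C₃ such that H_k(Σ, ∂Σ; ℤ) = 0 for k > C₃ log n.

*Proof.* **The thin part.** Let Θ = {α ∈ Σ : r_E(α) < r₀ for some E}. For each compatible set T, choose β_T ∈ Σ vanishing on T. For α ∈ Θ, let R(α) be the mean of β_{\{E : r_E(α) < u\}} over u in the interval (min_E r_E(α), r₀).

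By Lemma 3.1, R is well defined and continuous. The class R(α) vanishes on every E attaining the minimum. So R maps Θ to ∂Σ, and for α ∈ ∂Σ the segment from α to R(α) stays in ∂Σ. Thus ∂Σ → Θ has a left homotopy inverse. Since Σ is contractible, the map

$$H_k(\Sigma,\partial\Sigma)\to H_k(\Sigma,\Theta) \tag{5.1}$$

is injective. It suffices to show that it is zero for k > C₃ log n.

**A convex exhaustion.** Put

$$U(\alpha)=\inf_{z\in M^+}\frac{\alpha(z)}{V(z)^{1/3}},\qquad d(\alpha)=\log\alpha(A)-\log U(\alpha).$$

For α = α_x, the infimum is attained at x by Lemma 2.1(c). The function U is upper semicontinuous on P^∨. It vanishes outside Q⁺, because V(A + sz) → ∞ for every z ∈ M∖0. So d is continuous on Σ with compact sublevel sets.

At x ∈ int M, the function −(1/3) log V has gradient −α_x and Hessian

$$g(u,u)=3\alpha_x(u)^2-2B_x(u,u)/V(x)\ \ge\ \alpha_x(u)^2 .$$

We check that g is positive definite. If g(u,u) = 0, then α_x(u) = 0 and B_x(u,·) = 0. The convex piecewise linear function z ↦ B_z(u,u) vanishes at x. It is at most (z²u)²/V(z) = O(|z − x|²), so it vanishes near x. Let H be ample on a model where x is nef. Then H·u² = H·x·u = 0 and H·x² > 0. The Hodge index theorem gives u = 0.

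By Legendre duality, −log U is C² on int Q⁺. At α = α_x it has gradient −x and Hessian g⁻¹. Note also that

$$g(z,z)\le3\alpha(z)^2\qquad(z\in M). \tag{5.2}$$

**A barrier.** Take a relative cycle in (Σ, ∂Σ), supported in {d < d₀ − 1}. We work on the compact set {d ≤ d₀ + 1}. Only finitely many E have r_E < r₀ somewhere on this set. For each of them choose y₁, …, y_l ∈ M with t_E(y_j) > 0, and a large exponent b, such that

$$\sigma_E(\alpha)=\Big(\frac1l\sum_j\Big(\frac{t_E(y_j)}{\alpha(y_j)}\Big)^{b}\Big)^{1/b}
\quad\text{satisfies}\quad \tfrac12r_E\le\alpha(E)\,\sigma_E\le r_E$$

on this set.

The function log σ_E is smooth and convex. Its gradient is −z_E, where z_E is the convex combination of the y_j/α(y_j) with weights proportional to (t_E(y_j)/α(y_j))^b. So z_E ∈ M and α(z_E) = 1. Concavity of t_E and the power mean inequality give

$$t_E(z_E)\ge\sigma_E(\alpha). \tag{5.3}$$

Put ℓ = ⌈log n⌉ + 2 and

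$$v_E=\max\Big\{0,\ \log\frac{r_0}{2\,\alpha(E)\,\sigma_E}\Big\},\qquad \Phi=\sum_Ev_E^{\,\ell}.$$

Then Φ is C² in the interior, is homogeneous of degree zero, and tends to +∞ at ∂Σ. If v_E > 0, then r_E < r₀. So {Φ > 0} ⊂ Θ, and fewer than n terms of Φ are nonzero at any point. Where v_E > 0 we have, with e_E = E/α(E),

$$\nabla v_E=z_E-e_E,\qquad \operatorname{Hess}v_E\le e_E\otimes e_E .$$

**The index bound.** Consider a point α = α_x with Φ = 1. All sums below run over the E with v_E > 0.

Each v_E is at most 1, so α(E)σ_E ≥ r₀/(2 exp 1) ≥ r₁. By (5.3), z_E + r₁e_E ∈ M. By (5.2), the g-norms of z_E and e_E are bounded by an absolute constant. Moreover, using Hölder's inequality for the upper bound,

$$1\le\sum v_E^{\ell-1}\le\sum v_E^{\ell-2}\le n^{2/\ell}\le\exp2. \tag{5.4}$$

After rescaling to V(x) = 1, Proposition 4.1 applies with a = A/α(A) and p_E proportional to v_E^{ℓ−1}. The case ε = 0 shows that ∇Φ ≠ 0. So {Φ ≤ 1} is a C² manifold with boundary {Φ = 1}.

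Suppose now that ∇d = κ∇Φ at α, with κ ≥ 0. By homogeneity, it does not matter whether the gradients are taken on Σ or on the cone. The equation reads

$$x-a=\kappa\ell\sum v_E^{\ell-1}(e_E-z_E).$$

Proposition 4.1 and (5.4) give κℓ ≤ 1/ε₀. Hence

$$\kappa\operatorname{Hess}\Phi\ \le\ \Psi:=\frac1{\varepsilon_0}\sum\Big((\ell-1)\,v_E^{\ell-2}\,(z_E-e_E)^{\otimes2}+v_E^{\ell-1}\,e_E^{\otimes2}\Big).$$

The form Ψ is positive semidefinite. The trace of u⊗u with respect to g⁻¹ is g(u,u). So by (5.4), the trace of Ψ is at most C₄ℓ, with C₄ absolute. Thus Ψ has at most C₄ℓ eigenvalues that are at least 1.

The Hessian at α of the restriction of d to {Φ = 1} is the restriction of g⁻¹ − κ Hess Φ. It is therefore positive definite on a subspace of codimension at most C₄ℓ.

**Conclusion.** By compactness, this property of the critical points with κ ≥ 0 survives small C² perturbations of d and Φ. So we may assume that both functions are smooth near {Φ ≤ 1, d ≤ d₀}, that d is a Morse function on the manifold with boundary {Φ ≤ 1}, and that d₀ is a regular value.

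We use Morse theory relative to the boundary [Lau]. The homology of a sublevel set, relative to its intersection with the boundary, is computed by a complex with the following generators:

- one in degree i for each interior critical point of index i;
- one in degree i + 1 for each boundary critical point of index i at which d increases outwards.

The only possible interior critical point is a minimum, since d has positive definite Hessian. The relevant boundary points are those with κ > 0. By excision,

$$H_k\big(\{d\le d_0\},\ \{d\le d_0,\ \Phi\ge1\}\big)=0\qquad(k>C_4\ell+1).$$

The image of our cycle under (5.1) comes from this group, so it is zero. ∎

**Proof of Theorem A.** The set ℙ(M) is compact and convex, and ℙ(M)∖Z_X ≅ Σ. The long exact sequence and Poincaré–Lefschetz duality give

$$\widetilde H^j(Z_X)\cong H_c^{j+1}(\Sigma)\cong H_{n-2-j}(\Sigma,\partial\Sigma).$$

For n > n₀, apply Theorem 5.1. For 2 ≤ n ≤ n₀, enlarge C so that the stated range of degrees is empty. ∎

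## 6. The birational group

Assume (CC) and n > n₀, and write Γ = Γ_X. By (F1) the generators of Π are big, so Γ acts cocompactly on ℙ(M⁺). The action is proper, because Γ is discrete and preserves the Hilbert metric of ℙ(int P).

**Proof of Theorem B.**

*Cohomological dimension.* Let Γ₀ be a torsion-free subgroup of finite index. The quotient ℙ(M⁺)/Γ₀ is a compact aspherical (n − 1)-manifold, possibly with boundary. Hence

$$H^j(\Gamma_0;\mathbb Z\Gamma_0)\cong H^j_c(\Sigma)\cong H_{n-1-j}(\Sigma,\partial\Sigma).$$

The cohomological dimension is the largest j for which this group is nonzero [Br, VIII.6–7]. Theorem 5.1 gives the stated bounds. After enlarging n₀, the group Γ is infinite.

*Positivity of c₂.* For x ∈ M⁺ put c₂(x) = c₂(Y)·x, where x is nef on Y. This function is continuous, piecewise rational linear, nonnegative and Γ-invariant.

If it vanishes somewhere, it vanishes at a rational big nef class. The ample model of that class is a canonical threefold with trivial canonical class. On it c₂ is nonnegative on the nef cone and zero on an ample class, so c₂ is zero. By [SBW], this threefold is a quotient of an abelian threefold by a finite group acting freely in codimension two.

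After dividing out translations, the group embeds in GL₆(ℤ), so its order is bounded. Each nontrivial element has at most 2⁶ fixed points. The number of crepant divisors over a quotient singularity is at most the order of its group [IR]. So n is bounded in this case.

Enlarging n₀, we may therefore assume c₂ > 0 on M⁺. Cocompactness gives

$$c_2(x)\asymp V(x)^{1/3}\quad\text{on }M^+, \tag{6.1}$$

with constants depending on X. A comparison of this kind is used in [Xu, Prop. C.8].

*Subquadratic growth.* Let z ∈ M be nonzero and not big. Let x be a general ample class, and put f(s) = V(x + sz).

By Lemma 2.1(e), with ξ(z) = 0, we have f = O(s²). The function f″ = 6B_{x+sz}(z,z) is nonnegative and convex, so it must be nonincreasing. Thus f‴ is nonpositive, nondecreasing and integrable, and f‴(s) = o(1/s).

At a wall, f‴ jumps by 6a_η|η(z)|³. So every wall crossed after time s has η(z) = o(s^{−1/3}).

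The segment from x + sz to x + 2sz has bounded Hilbert length. By cocompactness and local finiteness, the sum of the b_η over the walls it crosses is bounded. So the slope of c₂(x + sz) varies by o(s^{−1/3}) on [s, 2s]. Summing over dyadic intervals gives

$$c_2(x+sz)=\lambda s+o(s^{2/3})$$

for some constant λ. By (6.1), this rules out f ≍ s². Hence f″(s) → 0.

*Z_X contains no segment.* Otherwise there is a non-big class z = z₁ + z₂ with z₁, z₂ ∈ M independent. For small u in their span we have z ± u ∈ M. By Lemma 2.1(b),

$$|B_{x+sz}(u,u)|\le f''(s)/6\to0 .$$

A convex function on [0,∞) that tends to zero is nonnegative. So B_x is positive semidefinite on a plane. This contradicts the Hodge index theorem, as x is ample.

We have shown that Γ acts cocompactly on the closed convex subset ℙ(M⁺) of ℙ(int P). This subset has nonempty interior, and its ideal boundary Z_X contains no segment. By [DGK, Thm. 1.15, (v)⇒(vi)], an infinite discrete group with such an action is word-hyperbolic and projective Anosov. ∎

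**Proof of Theorem C.** Part 1 follows from n − C log n ≤ v, choosing C′ large enough to cover n ≤ n₀ as well. Part 3 follows from Theorem B, applied to a torsion-free finite-index subgroup of Γ ∩ SL_n(ℤ).

For part 2, assume n > n₀. By Lemma 2.2(a), there is a maximal compatible set T with |T| = k(X). Its annihilator T^⊥ is a rational subspace of dimension m = n − k(X). The face Σ_T = Σ ∩ T^⊥ is nonempty.

By maximality, no point of Σ_T vanishes on any other exceptional prime. By local finiteness of the walls, Σ is cut out near such a point by the inequalities α(E) ≥ 0 for E ∈ T. So Σ_T is a properly convex open subset of ℙ(T^⊥).

Identify Σ with ℙ(Q⁺), a closed convex subset of ℙ(int M^∨), and give it the Hilbert metric of that domain. The group Γ acts on Σ properly, cocompactly and isometrically. By Theorem B, the space Σ is Gromov hyperbolic, and so is its convex subset Σ_T.

The translates of Σ_T form a locally finite family. So the stabilizer of T acts cocompactly on Σ_T, and its kernel is finite by properness. We obtain a word-hyperbolic subgroup of GL_m(ℤ) acting properly and cocompactly on Σ_T.

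Suppose m ≥ 4. By Benoist's theorem [Ben, Thm. 1.1], Σ_T is strictly convex. So this subgroup is projective Anosov [DGK, Thm. 1.15]. A torsion-free finite-index subgroup contained in SL_m(ℤ) is the fundamental group of a closed aspherical (m − 1)-manifold, and has cohomological dimension m − 1. IAC gives m ≤ N. This also holds for m ≤ 3, since N ≥ 3. Hence n ≤ N + k(X). ∎
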